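\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage{hyperref}

\newcommand{\Acyc}{\operatorname{Acyc}}
\DeclareMathOperator{\FS}{\mathsf{FS}}
\newcommand{\Cycle}{\mathsf{Cycle}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\outd}{\operatorname{out}}
\newcommand{\ind}{\operatorname{in}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Friends and strangers on a cycle: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant and Kravitz proved that each toric acyclic orientation of the complement of a graph $Y$ accounts for exactly $\nu$ connected components of the friends-and-strangers graph $\FS(\Cycle_n,Y)$, and that rotation permutes these components cyclically. Here $\nu$ is the greatest common divisor of the sizes of the connected components of the complement of $Y$. We give a short, self-contained proof. Exchanging two blocks of a word shows that rotation by $\nu$ fixes every component, and an explicit statistic modulo $\nu$ shows that no smaller positive rotation does. The statistic also tells which of the $\nu$ components contains a given permutation.
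\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Seat $n$ people at a round table. Two people in neighboring seats may trade places if they are friends, but not if they are strangers. Which seatings can be reached from a given one? In particular, when is it possible for everybody to end up $k$ seats to the left of where they began?

These are questions about the \dfn{friends-and-strangers graph} $\FS(X,Y)$, which Defant and Kravitz \cite{DK} attach to any two graphs $X$ and $Y$ on $[n]=\{1,\ldots,n\}$. Its vertices are the permutations $\sigma\in\mathfrak S_n$, where $\sigma(i)$ is the person in seat $i$. Whenever $\{i,j\}\in E(X)$ and $\{\sigma(i),\sigma(j)\}\in E(Y)$, an edge joins $\sigma$ to $\sigma\circ(i\,j)$. Moving along this edge is a \dfn{friendly swap across $\{i,j\}$}. The round table is the case $X=\Cycle_n$.

The central result of \cite{DK}, Theorem~4.7 there, determines the connected components of $\FS(\Cycle_n,Y)$ for every $Y$. Let $\nu$ be the greatest common divisor of the sizes of the connected components of the complement $\overline Y$. The theorem says that the components of $\FS(\Cycle_n,Y)$ fall into rotation orbits of size $\nu$, one orbit for each toric acyclic orientation of $\overline Y$. Toric acyclic orientations were studied earlier by Pretzel \cite{Pretzel} and by Develin, Macauley, and Reiner \cite{DMR}, among others. The description of the components has since been applied to toric promotion by Defant \cite{Defant} and to diameters by Jeong \cite{Jeong}, and Milojevi\'c \cite{Milojevic} has extended it to graphs with multiplicities.

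The only earlier proof known to us is the original one, which has four stages. It identifies the components with double-flip equivalence classes of acyclic orientations. It shows that flipping a source induces a well-defined map on these classes. It settles the case of connected $\overline Y$ by tracking how far each person travels along a sequence of swaps. Finally, it passes to general $\overline Y$ through a further equivalence relation, local-double-flip equivalence, together with an action of a product of cyclic groups and the index of a subgroup of that product.

Our proof finds the stabilizer of a component under rotation directly, for all $Y$ at once. It needs neither of the auxiliary equivalence relations, no separate connected case, and no product of groups. Two observations replace them. First, if the word $a$ lists one connected component of $\overline Y$ and the word $b$ lists everybody else, then $ba$ is a rotation of $ab$ and can also be reached from $ab$ by friendly swaps. Second, a certain count of inversions modulo $\nu$ is unchanged by friendly swaps and increases by $1$ under rotation. This count is essentially the sum of the values of a height function in the sense of Propp \cite{Propp}, whose work builds on \cite{Pretzel}. To our knowledge, neither observation has been applied to this theorem before. The other two steps, Lemma~\ref{Lem:Sort} and Proposition~\ref{Prop:Orbits}, are known and occur in the original proof as well. We prove them here, so the argument depends on no outside result.

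\medskip

Section~\ref{Sec:Paths} contains the one fact about paths that we need. In Section~\ref{Sec:Cycles}, we prove the theorem, stated as Theorem~\ref{Thm:Main}, and then deduce the double-flip description and the connectivity criterion of \cite{DK}. Section~\ref{Sec:Conclusion} contains two remarks on the statistic.

\subsection{Notation and terminology}
Graphs are simple. The graph $\Path_n$ has the edges $\{i,i+1\}$ for $1\leq i<n$, and $\Cycle_n$ has the additional edge $\{n,1\}$. (For $n\leq 2$, the two graphs coincide.) The symbol $\bigoplus$ denotes disjoint union. Throughout, $Y$ is a graph on $[n]$ and $G=\overline Y$ is the graph of strangers. The connected components $Z_1,\ldots,Z_r$ of $G$ have $n_1,\ldots,n_r$ vertices, and $\nu=\gcd(n_1,\ldots,n_r)$. We write a permutation as the word $\sigma(1)\cdots\sigma(n)$ and use the following terms.
\begin{itemize}
\item $\Acyc(G)$ is the set of acyclic orientations of $G$. A permutation $\sigma$ determines $\alpha(\sigma)\in\Acyc(G)$, in which each edge points from its earlier letter to its later letter.
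\item The \dfn{linear extensions} of $\beta\in\Acyc(G)$ form the set $\mathcal L(\beta)=\{\sigma:\alpha(\sigma)=\beta\}$. This set is nonempty, as one sees by deleting sources one at a time. Moving a source of $\beta$ to the front of a linear extension, or a sink to the end, gives another linear extension.
\item A \dfn{flip} reverses all edges at one source or at one sink. We write $\beta\sim\gamma$ if a sequence of flips turns $\beta$ into $\gamma$. An equivalence class $[\beta]$ is a \dfn{toric acyclic orientation}, and its set of linear extensions is $\mathcal L([\beta])=\{\sigma:\alpha(\sigma)\sim\beta\}$.
\item The \dfn{rotation} $\rho\colon\mathfrak S_n\to\mathfrak S_n$ moves the first letter of a word to the end. It is called $\varphi^*$ in \cite{DK}.
\end{itemize}

\section{Paths}\label{Sec:Paths}

Call a friendly swap \dfn{inner} if it is across $\{i,i+1\}$ with $1\leq i<n$. The inner swaps are the edges of $\FS(\Path_n,Y)$. The following lemma goes back to Cartier and Foata \cite{CF} and is Theorem~3.1 of \cite{DK}. We give the usual sorting proof.

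\begin{lemma}\label{Lem:Sort}
A sequence of inner swaps can turn $\sigma$ into $\tau$ if and only if $\alpha(\sigma)=\alpha(\tau)$.
\end{lemma}

\begin{proof}
An inner swap changes the relative order of just one pair of letters. That pair is not an edge of $G$, so the orientation is unchanged. Conversely, suppose $\alpha(\sigma)=\alpha(\tau)$ and $\sigma\neq\tau$. Some two consecutive letters of $\sigma$ occur in the opposite order in $\tau$. Since the orientations agree, these letters are not adjacent in $G$, and we may swap them. This lowers the number of pairs that the two words order differently, and we finish by induction.
\end{proof}

\section{Cycles}\label{Sec:Cycles}

Let $F=\FS(\Cycle_n,Y)$. We will use three immediate properties of rotation.
\begin{enumerate}
\item[(R1)] The map $\rho$ is an automorphism of $F$, because neighbors at the table remain neighbors. Hence $\rho$ permutes the connected components of $F$.
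\item[(R2)] If $\sigma$ and $\tau$ are adjacent in $F$, then $\alpha(\sigma)=\alpha(\tau)$ or $\alpha(\rho\sigma)=\alpha(\rho\tau)$. Indeed, a swap that is not inner has the form $uxv\leftrightarrow vxu$ for letters $u,v$ and a word $x$, and $\rho$ turns it into the inner swap $xvu\leftrightarrow xuv$.
\item[(R3)] The orientation $\alpha(\rho\sigma)$ arises from $\alpha(\sigma)$ by flipping the source $\sigma(1)$.
\end{enumerate}

We first identify the orbits of $\rho$ on components. This is the move-equivalence argument from the proof of \cite[Proposition~4.4]{DK}.

\begin{proposition}\label{Prop:Orbits}
If $J$ is the connected component of $F$ containing $\sigma$, then $\bigcup_{k\in\mathbb Z}V(\rho^k(J))=\mathcal L([\alpha(\sigma)])$.
\end{proposition}

\begin{proof}
Call the union $U$. Rotation preserves the toric class of the associated orientation by (R3), and hence so do friendly swaps by (R2). Thus $U\subseteq\mathcal L([\alpha(\sigma)])$.

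By Lemma~\ref{Lem:Sort}, each set $\mathcal L(\beta)$ is either contained in $U$ or disjoint from $U$. Suppose $\gamma$ arises from $\beta$ by flipping a source $v$, and choose $\tau\in\mathcal L(\beta)$ beginning with $v$. Then $\rho\tau\in\mathcal L(\gamma)$ by (R3). Since $\rho(U)=U$, we have $\mathcal L(\beta)\subseteq U$ if and only if $\mathcal L(\gamma)\subseteq U$. Every flip is a flip of a source or the inverse of one, and $\mathcal L(\alpha(\sigma))\subseteq U$. Therefore $\mathcal L([\alpha(\sigma)])\subseteq U$.
\end{proof}

The next two propositions show that each orbit has size exactly $\nu$.

\begin{proposition}\label{Prop:Blocks}
Every connected component $J$ of $F$ satisfies $\rho^\nu(J)=J$.
\end{proposition}

\begin{proof}
Take $\sigma\in V(J)$ and $i\in[r]$. Let $a$ be the subword of $\sigma$ formed by the letters in $Z_i$, and let $b$ be the subword formed by the other letters. No edge of $G$ joins a letter of $a$ to a letter of $b$, so
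\[\alpha(\sigma)=\alpha(ab)=\alpha(ba).\]
By Lemma~\ref{Lem:Sort}, both $ab$ and $ba$ lie in $J$. But $ba=\rho^{n_i}(ab)$, so $\rho^{n_i}(J)=J$. The subgroup $\{k\in\mathbb Z:\rho^k(J)=J\}$ thus contains $n_1,\ldots,n_r$, and so it contains $\nu$.
\end{proof}

To define the statistic, pick a root in each $Z_i$. For each $w\in[n]$, pick a path in $G$ from $w$ to the root of its component. Let $A$ be the multiset of all steps $u\to v$ taken by these $n$ paths. Counting with multiplicity, set
\[h(\sigma)=\#\{(u\to v)\in A: v\text{ precedes }u\text{ in }\sigma\}\bmod\nu.\]

\begin{proposition}\label{Prop:Height}
We have $h(\rho\sigma)=h(\sigma)+1$ for all $\sigma\in\mathfrak S_n$, and $h$ is constant on each connected component of $F$.
\end{proposition}

\begin{proof}
Let $v=\sigma(1)$, and let $\outd(v)$ and $\ind(v)$ be the numbers of steps in $A$ that leave $v$ and that enter $v$. When $v$ moves from the front of the word to the end, the steps leaving $v$ begin to be counted, the steps entering $v$ cease to be counted, and nothing else changes. So $h$ increases by $\outd(v)-\ind(v)$. This difference is the number of paths that start at $v$ minus the number that end at $v$. It equals $1-n_i$ if $v$ is the root of $Z_i$ and equals $1$ if $v$ is not a root. In both cases it is $1$ modulo $\nu$.

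Every step in $A$ runs along an edge of $G$, so $h(\sigma)$ depends only on $\alpha(\sigma)$. If $\sigma$ and $\tau$ are adjacent in $F$, then (R2) gives $h(\sigma)=h(\tau)$ or $h(\sigma)+1=h(\tau)+1$. Either way, $h(\sigma)=h(\tau)$.
\end{proof}

We can now prove \cite[Theorem~4.7]{DK}. The last sentence of the statement is an addition.

\begin{theorem}\label{Thm:Main}
Let $Y$ be any graph on $[n]$, and let $\nu$ be the greatest common divisor of the sizes of the connected components of $\overline Y$. For every toric acyclic orientation $[\beta]$ of $\overline Y$, let $J_{[\beta]}$ be the connected component of $\FS(\Cycle_n,Y)$ that contains an arbitrarily chosen element of $\mathcal L([\beta])$. Then $J_{[\beta]},\rho(J_{[\beta]}),\ldots,\rho^{\nu-1}(J_{[\beta]})$ are $\nu$ different connected components, all isomorphic, and
\[\FS(\Cycle_n,Y)=\bigoplus_{[\beta]\in\Acyc(\overline Y)/\sim}\ \bigoplus_{k=0}^{\nu-1}\rho^k(J_{[\beta]}).\]
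Two permutations $\sigma$ and $\tau$ lie in the same component if and only if $\alpha(\sigma)\sim\alpha(\tau)$ and $h(\sigma)=h(\tau)$.
\end{theorem}

\begin{proof}
Write $J=J_{[\beta]}$. By (R1), the graphs $J,\rho(J),\ldots,\rho^{\nu-1}(J)$ are isomorphic connected components. By Proposition~\ref{Prop:Height}, the statistic $h$ is constant on each of them and takes $\nu$ different values on them, so they are distinct. By Propositions~\ref{Prop:Orbits} and~\ref{Prop:Blocks}, the union of their vertex sets is $\mathcal L([\beta])$. Since the sets $\mathcal L([\beta])$ partition $\mathfrak S_n$, all of the assertions follow.
\end{proof}

\begin{example}
Let $G$ be the tree with edges $\{1,2\},\{2,3\},\{3,4\},\{3,5\}$, rooted at $3$. Then $\nu=5$, and $A$ consists of $1\to2$, $4\to3$, $5\to3$, and two copies of $2\to3$. The successive rotations $12345$, $23451$, $34512$, $45123$, $51234$ have $h$-values $2,3,4,0,1$. A tree has only one toric acyclic orientation (see the proof of Corollary~\ref{Cor:Connected}), so the connected components of $F$ are the five level sets of $h$. The level set $h=2$ consists of the $24$ permutations listed in \cite[Example~4.5]{DK}.
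\end{example}

The proof of the theorem is complete, and the rest of this section recovers two companion results of \cite{DK}. A \dfn{double flip} flips a source and a sink at once, provided that they are distinct and nonadjacent in $G$. Write $\approx$ for the equivalence relation on $\Acyc(G)$ generated by double flips.

\begin{corollary}[{\cite[Theorem~4.1 and Remark~4.9]{DK}}]\label{Cor:Double}
Two permutations $\sigma$ and $\tau$ lie in the same connected component of $F$ if and only if $\alpha(\sigma)\approx\alpha(\tau)$. Each toric acyclic orientation of $G$ is the union of exactly $\nu$ classes of $\approx$.
\end{corollary}

\begin{proof}
Inner swaps preserve the orientation, and a friendly swap $uxv\leftrightarrow vxu$ performs the double flip at $u$ and $v$. Conversely, a double flip of $\beta$ at a source $u$ and a sink $v$ is performed by such a swap, since $\beta$ has a linear extension of the form $uxv$. With Lemma~\ref{Lem:Sort}, this proves the first statement. The second then follows from Theorem~\ref{Thm:Main}.
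\end{proof}

\begin{corollary}[{\cite[Corollary~4.14]{DK}}]\label{Cor:Connected}
The graph $F$ is connected if and only if $G$ is a forest and $\nu=1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{Thm:Main}, it suffices to show that $G$ has just one toric acyclic orientation exactly when it is a forest. If $G$ has a cycle $v_1\cdots v_m$ with $m\geq3$, then flips preserve the number of its edges that point forward. This number is $m-1$ for a word beginning with $v_1\cdots v_m$ and is $1$ for a word beginning with $v_m\cdots v_1$, so there are at least two toric classes.

Suppose instead that $G$ is a forest, and let $u\to v$ be an edge of an orientation $\beta$. Let $S$ be the vertex set of the component that contains $u$ once this edge is deleted. No edge points into $S$ from outside, so some linear extension of $\beta$ lists $S$ first. Rotating it $|S|$ times reverses $u\to v$ and no other edge. By (R3), any single edge can therefore be reversed by flips, and there is only one toric class.
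\end{proof}

\section{Concluding Remarks}\label{Sec:Conclusion}

\subsection{Numerical invariants}
Pretzel \cite{Pretzel} (see also \cite{Propp}) proved that two acyclic orientations are related by flips if and only if they have the same number of forward edges around every cycle of $G$. By the last sentence of Theorem~\ref{Thm:Main}, these numbers and the single residue $h$ form a complete set of invariants for the connected components of $\FS(\Cycle_n,Y)$.

\subsection{Other flips}
Section~7.4 of \cite{DK} asks about the equivalence relation generated by flipping $p$ sources and $q$ sinks at once, where all of these vertices are pairwise nonadjacent. Regard $h$ as a function on $\Acyc(G)$. By Proposition~\ref{Prop:Height}, it increases by $1$ when a source is flipped, so such a move changes it by $p-q$. The toric class and the residue of $h$ modulo $\gcd(\nu,p-q)$ are therefore invariants of this relation. They determine the equivalence class when $p=q=1$, by Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Double}. We leave open the question of when they do so for other $p$ and $q$.

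\end{document}
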